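\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Logarithmic splitting of the generalized voter transition in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Langevin equation for two symmetric absorbing states on the
square lattice, in the limit where its parameters approach the voter
point. For any noise strength, we prove that the coarse-grained field
obeys a deterministic equation with an explicitly renormalized force, and
that the steady state minimizes the corresponding potential. No line of
generalized voter critical points survives in this limit. For a positive
nonlinear coupling $b$ there are two continuous transitions, separated by
a distance proportional to $b/\ln^7(1/b)$. For negative $b$ there is one
discontinuous transition. The three lines meet at the voter point and
depart from their common tangent in the ratios $-9:12:2$.
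\end{abstract}

\maketitle

At an upper critical dimension, fluctuations usually do no more than
multiply mean-field power laws by logarithms. These logarithms matter much
more when several couplings have the same naive dimension: they then rank
the couplings, and so decide the shape of the phase diagram. The
two-dimensional voter model is an extreme example, since its field is
dimensionless and all on-site forces have the same dimension.

This model is also the reference point for phase transitions into two
symmetric absorbing states. Such a transition may be direct, and is then
assigned to the generalized voter (GV) class \cite{GV}, or it may proceed
through an Ising and a directed percolation (DP) transition \cite{Droz}.
Al Hammal {\it et al.} \cite{ACDM} brought both scenarios into one
Langevin equation, which on the square lattice reads
\begin{align}
d\phi_x&=[D\Delta\phi_x+F(\phi_x)]\,dt+\sigma\sqrt{1-\phi_x^2}\,dW_x,
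\label{sde}\\
F(\phi)&=(h+a\phi-b\phi^3)(1-\phi^2).\label{force}
\end{align}
Here $\phi_x\in[-1,1]$, $\Delta$ is the nearest-neighbor Laplacian, the
$W_x$ are independent Brownian motions, and the It\^o convention is used.
The original equation has $h=0$. We shall use $h$ as the small field that
defines the order parameter.

In this Letter, we derive the phase diagram of Eq.~(\ref{sde}) in the
scaling limit around the voter point $a=b=0$, for arbitrary fixed
$D,\sigma>0$. The results are asymptotically exact, extend to any
polynomial force, and are proved below. We first recall the disagreement
that they address.

The numerical integration of Ref.~\cite{ACDM} gave a line of GV critical
points, which splits into Ising and DP lines only at $b^*\approx0.5$.
Azizi and Pleimling \cite{AP} reported the same topology for a spin model
designed to reproduce Eq.~(\ref{sde}). For other lattice models, however,
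Rodrigues {\it et al.} \cite{RCTO} concluded from simulations and
mean-field theory that the Ising and DP lines meet at the voter point, and
that the direct transition is discontinuous elsewhere. Their picture has
been regarded as conflicting with the Langevin description \cite{AP}.

Analytical work has not decided the matter. The nonperturbative
renormalization group was used to locate the fixed point relevant to $d=1$
\cite{Canet}. For $d\ge3$, weakly perturbed voter models converge to
reaction-diffusion equations \cite{CDP}, but the force is computed in
active steady states of the voter model, which do not exist in $d=2$. In
two dimensions, Cox, Merle, and Perkins \cite{CMP} and Cox and Perkins
\cite{CP} proved that an active phase exists, in a class of spin models,
when a certain three-walker coefficient is positive. The transition lies
where this coefficient vanishes. To resolve it, one has to cancel a force
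of order $(\ln t)^{-3}$ and identify a remainder of order $(\ln t)^{-10}$.

We now state our results. Let $\mathcal P_N$ be the space of polynomials
of degree at most $N$ that vanish at $\pm1$, and put
\begin{equation}
\mathcal A=\tfrac12(1-u^2)\partial_u^2,\qquad \lambda_n=\tfrac12n(n-1).
\end{equation}
Since $\mathcal Au^n=\lambda_n(u^{n-2}-u^n)$, there is for each $n\ge2$ a
unique monic polynomial $J_n$ of degree $n$ with
$\mathcal AJ_n=-\lambda_nJ_n$. The polynomials $J_2,\dots,J_N$ form a
basis of $\mathcal P_N$, and
\[
J_2=u^2-1,\quad J_3=u^3-u,\quad J_5=J_3\,(u^2-\tfrac37).
\]
We shall construct their lattice counterparts: monic polynomials
$G_n\in\mathcal P_n$ of degree $n$ and parity $(-1)^n$, together with
constants $c_n>0$, all depending only on $D$ and $\sigma$. By parity,
$G_2=J_2$, $G_3=J_3$, and $G_5=J_3\,(u^2-\kappa)$ for some constant
$\kappa$. We shall find $c_2=8\pi D/\sigma^2$, while the other constants
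are given by Eq.~(\ref{const}).

Introduce a large time $T$, write $\ell=\ln T$, and consider the bare and
renormalized forces
\begin{equation}
F=\frac1T\sum_{n=2}^Ng_n\frac{\ell^{\lambda_n}}{c_n}\,G_n,\qquad
f=\sum_{n=2}^Ng_nJ_n .
\label{scal}
\end{equation}
The $g_n$ may depend on $T$, provided they converge as $T\to\infty$, and
$f$ is formed with their limits.

{\it Theorem 1: dynamics.} Suppose that the initial profile
$r\mapsto\phi_{\lfloor\sqrt Tr\rfloor}(0)$ converges weakly to $u_0$ as
$T\to\infty$, and let $u$ be the bounded solution of
\begin{equation}
\partial_su=D\nabla^2u+f(u),\qquad u(\cdot,0)=u_0 .
\label{pde}
\end{equation}
Then, for every $s>0$ and every square $B$, the average of $\phi(sT)$ over
$\sqrt TB$ converges in probability to the average of $u(\cdot,s)$ over
$B$.

{\it Theorem 2: steady state.} Let $f\not\equiv0$ and $U'=-f$. Let
$m_-\le m_+$ be the smallest and largest global minimizers of $U$ on
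$[-1,1]$. Start from any uniform field in $(-1,1)$, and let first
$t\to\infty$, then $T\to\infty$. Every limit point of the magnetization
$\langle\phi_x(t)\rangle$ lies in $[m_-,m_+]$. Every limit point of the
scaled activity $(\ell/c_2)\langle1-\phi_x^2(t)\rangle$ lies in the range
of $1-u^2$ on that interval.

The activity measures the usual interface density
$\rho=1-\langle\phi_x\phi_{x+e}\rangle$, where $e$ is a unit vector. In a
steady state with the lattice symmetries, $d\langle\phi_x^2\rangle/dt=0$
gives $\rho=(1+\sigma^2/8D)\langle1-\phi_x^2\rangle+O(\max|F|)$.

Every small nonzero $F\in\mathcal P_N$ can be written as in
Eq.~(\ref{scal}), with $\sum|g_n|=1$ and $T$ large. Hence no path into the
voter point has $f\equiv0$. For the force (\ref{force}) we have
$F=-hG_2-(a-\kappa b)G_3+bG_5$, and the two odd terms compete in a thin
window around the line $a=\kappa b$. Set
\begin{equation}
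a=\kappa b+\xi w,\qquad w=\frac{c_5}{c_3}\,\frac{|b|}{\ln^7(1/|b|)},
\label{window}
\end{equation}
with $T=\ln^{10}(1/|b|)/(c_5|b|)$ and $h=\gamma\ell/(c_2T)$. As $b\to0$
with fixed sign $\beta$, the triple $(g_2,g_3,g_5)$ tends to
$(-\gamma,-\xi,\beta)$, so that
\begin{equation}
f(u)=\big[\gamma+(\xi+\tfrac37\beta)u-\beta u^3\big](1-u^2).
\label{feff}
\end{equation}
We define the order parameter by
\begin{equation}
M(\xi)=\lim_{\gamma\downarrow0}\,\lim_{b\to0}\,\lim_{t\to\infty}
\langle\phi_x(t)\rangle ,
\label{order}
\end{equation}
where the inner limits may be upper or lower limits. The field adds the
strictly decreasing function $-\gamma(u-u^3/3)$ to $U$. Both $m_\pm$
therefore tend to the largest zero-field minimizer as $\gamma\downarrow0$.
By Theorem 2, $M$ is this minimizer, and the scaled activity tends to
$1-M^2$. There are two cases.

{\it $b>0$: two continuous transitions.} Equation (\ref{feff}) gives $M=0$
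for $\xi\le-3/7$, $M=1$ for $\xi\ge4/7$, and
\[
M=\sqrt{\xi+3/7}
\]
in between, where the system is both magnetized and active. The lines that
play the roles of the Ising and DP lines are
\begin{equation}
a_{\rm I}\simeq\kappa b-\tfrac37w,\qquad
a_{\rm DP}\simeq\kappa b+\tfrac47w,
\label{lines}
\end{equation}
where $\simeq$ means equality up to $o(w)$.

{\it $b<0$: one discontinuous transition.} At $\gamma=0$ the only possible
minimizers are $0$ and $\pm1$, and
$U(1)-U(0)=-\frac14(\xi-\frac37)-\frac1{12}$. Thus $M$ jumps from $0$ to
$1$, and the scaled activity from $1$ to $0$, at
\begin{equation}
a_1\simeq\kappa b+\tfrac2{21}w .
\label{line1}
\end{equation}
The limiting dynamics is not critical there. The states $u=0$ and $u=\pm1$
are all linearly stable for $-4/7<\xi<3/7$, and at the transition their
relaxation rates are $1/(3T)$ and $4/(3T)$.

Theorem 2 also applies at $h=0$ exactly. It shows that activity persists
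forever at fixed small $|b|$, for any $\xi<4/7$ if $b>0$ and any
$\xi<2/21$ if $b<0$.

We turn to the proofs. Their main step is to compute how the voter dynamics
averages a polynomial, uniformly in the initial field and beyond the
leading logarithm. The exponents $\lambda_n$ are known from non-collision
probabilities \cite{CMP}, and we use time windows similar to those of
Ref.~\cite{LTZ}. The appearance of $\mathcal A$ on logarithmic time scales
goes back to Cox and Griffeath \cite{CG}. The new ingredient is a recursion
for signed measures whose errors are proportional to what is left after
cancellations, up to a negligible term.

Below, $\|\cdot\|$ is the sum of the absolute values of the entries of a
measure, or of the coefficients of a polynomial. The constants $C$ do not
depend on $T$, on the index $j$, or on the initial field. The kernel $p_t$
of $e^{tD\Delta}$ obeys the standard estimates
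\begin{gather}
p_t(0)=\frac1{4\pi Dt}+O(t^{-2}),\quad
p_t(y)\le\frac C{1+t+|y|^2},\nonumber\\
\|p_t(\cdot-y)-p_t\|\le C|y|/\sqrt t .
\label{heat}
\end{gather}

{\it Annihilating walkers.} For $F=0$, It\^o's formula shows that a
monomial $\phi_{z_1}\cdots\phi_{z_n}$ evolves on average like $n$ random
walkers, each pair on a common site annihilating at rate $\sigma^2$
\cite{BEM}. Let $S_tG(\phi)$ be the mean of $G(\phi_0(t))$ under this
dynamics, with initial field $\phi$. Then
\begin{equation}
S_tG(\phi)=\sum_n\sum_z\mu_t^n(z)\,\phi_{z_1}\cdots\phi_{z_n}.
\label{dual}
\end{equation}
For $G=u^k$, $\mu_t^n(z)$ is the probability that $k$ labeled walkers
released at the origin leave exactly $n$ survivors, at positions $z$. The
general case follows by linearity.

We construct this process from free walkers. Each pair receives marks at
rate $\sigma^2$ while its members coincide, and a mark annihilates the pair
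if both members are still alive. In particular $|\mu_t^n|\le C\pi_t^n$,
where $\pi_t^n=p_t^{\otimes n}$. Let $q_n(t)$ be the probability that $n$
walkers released at the origin receive no mark up to time $t$.

Fix $N$, put $K=\lambda_N+2$, and define
\[
t_1=100,\quad t_{j+1}=t_j\ell_j^{2K},\quad
\delta_j=1-\ell_j/\ell_{j+1},
\]
with $\ell_j=\ln t_j$. Then $\ell_j\sim2Kj\ln j$ and
$\delta_j\sim2K(\ln\ell_j)/\ell_j\sim1/j$. Call a pair {\it distant} if
its squared separation is at least $t_j\ell_j^{-K}$. We need three facts.

(i) A distant pair is marked within a time $t_{j+1}$ with probability
$O(\delta_j)$.

(ii) For free walkers released at the origin, a given pair is marked during
$(t_j,t_{j+1}]$ with probability $\delta_j+O(\delta_j^2)$.

(iii) Two different pairs of these walkers are both marked during
$(t_j,t_{j+1}]$ with probability $O(\delta_j^2)$.

To prove them, decompose according to the last mark, as in Ref.~\cite{DE}.
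A pair with initial separation $y$ is marked during $(t',t]$ with
probability
\begin{equation}
\sigma^2\int_{t'}^tp_{2\nu}(y)\,q_2(t-\nu)\,d\nu .
\label{last}
\end{equation}
For $y=0$ and $t'=0$ this equals $1-q_2(t)$. As $q_2$ decreases, we get
$q_2(t)[c_2^{-1}\ln t+O(1)]\le1$, with $c_2=8\pi D/\sigma^2$. The same
identity at time $\bar t=t\ln^2t$, split at $\nu=\bar t-t$, gives
$1\le q_2(t)[c_2^{-1}\ln\bar t+O(1)]+O(\ln^{-2}t)$. Hence
\[
q_2(t)=\frac{c_2}{\ln t}\Big[1+O\Big(\frac{\ln\ln t}{\ln t}\Big)\Big].
\]
Now take $t=t_{j+1}$ in Eq.~(\ref{last}). The range $t-\nu<t/\ell_j^2$
contributes $O(\ell_j^{-2})$. Elsewhere
$q_2(t-\nu)=c_2[1+O(\delta_j)]/\ell_{j+1}$, and integrating
Eq.~(\ref{heat}) yields (i) and (ii).

For (iii), stop at the first mark of one pair in the window. The other pair
contains a walker independent of this time and of all the other walkers. By
Eq.~(\ref{heat}), that pair is then distant with conditional probability
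$1-O(\ell_j^{-K})$. By (i) and the strong Markov property, it is marked
later in the window with conditional probability $O(\delta_j)$. Using (ii)
and summing over the two orders gives (iii).

{\it One renormalization step.} Let $G\in\mathcal P_N$, and abbreviate the
subscript $t_j$ to $j$. Let $H_j^n$ be the total signed mass of $\mu_j^n$,
and set
\[
H_j(u)=\sum_nH_j^nu^n,\qquad e_j=\sum_n\|\mu_j^n-H_j^n\pi_j^n\| .
\]
Equation (\ref{dual}) gives, for every field $\phi$,
\begin{equation}
\big|S_{t_j}G(\phi)-H_j\big((p_{t_j}*\phi)_0\big)\big|\le e_j .
\label{unif}
\end{equation}
Also $H_j\in\mathcal P_N$, because the states $\phi\equiv\pm1$ are
absorbing. We claim that
\begin{equation}
\begin{split}
&\|H_{j+1}-(1+\delta_j\mathcal A)H_j\|\\
&\qquad\le C\big(\delta_j^2\|H_j\|+\delta_je_j+\ell_j^{-K}\big),\\
&e_{j+1}\le C\big(\delta_j\|H_j\|+\delta_je_j+\ell_j^{-K}\big).
\end{split}
\label{rec}
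\end{equation}

Write the transition kernel of the walkers across the window as
$\mathcal K+\mathcal R$, where $\mathcal K$ describes free motion. Then
$\|\mathcal R(z,\cdot)\|$ is at most twice the probability of a mark. Write
also $\mu_j=\bar\mu+\tilde\mu$, with $\bar\mu^n=H_j^n\pi_j^n$. The measure
$\mu_{j+1}$ is the sum of four terms.

First, $\bar\mu^n\mathcal K=H_j^n\pi_{j+1}^n$ exactly. Second,
$\|\bar\mu\mathcal R\|\le C\delta_j\|H_j\|$. By (ii) and (iii), $n$ walkers
with law $\pi_j^n$ lose exactly one pair with probability
$\lambda_n\delta_j+O(\delta_j^2)$, and more with probability
$O(\delta_j^2)$. The masses of $\bar\mu\mathcal R$ are thus the
coefficients of $\delta_j\mathcal AH_j$, up to $O(\delta_j^2\|H_j\|)$.

Third, each $\tilde\mu^n$ has zero mass and is bounded in modulus by
$C\pi_j^n$. The last estimate of Eq.~(\ref{heat}) then gives
$\|\tilde\mu\mathcal K\|\le C\sqrt{t_j/t_{j+1}}=C\ell_j^{-K}$. Fourth,
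configurations containing a pair that is not distant have $\pi_j^n$-weight
$O(\ell_j^{-K})$, so (i) gives
$\|\tilde\mu\mathcal R\|\le C(\delta_je_j+\ell_j^{-K})$. Adding the four
terms proves Eq.~(\ref{rec}).

We also need the lower bound
\begin{equation}
\liminf_{j\to\infty}\,\ell_j^{\lambda_n}q_n(t_j)>0\qquad(2\le n\le N).
\label{lower}
\end{equation}
Start $n$ walkers at time $t_i$ with law $\pi_i^n$. The $n$-walker sector
receives nothing from the others, so its mass and its error obey
Eq.~(\ref{rec}) by themselves, with $\mathcal A$ replaced by $-\lambda_n$
and $C$ independent of $i$. Call them $X_j$ and $Y_j$ after multiplication
by $(\ell_j/\ell_i)^{\lambda_n}$. Then $X_i=1$, $Y_i=0$, and
\begin{align*}
|X_{j+1}-X_j|&\le C[(X_j+1)/j^2+Y_j/j],\\
Y_{j+1}&\le C(X_j+Y_j+1)/j .
\end{align*}
For large $i$, induction gives $Y_j=O(1/j)$ and $|X_j-1|\le1/2$ for all
$j\ge i$. Finally, given the free paths and the later marks, there is no
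mark before $t_i$ with probability at least $e^{-\lambda_n\sigma^2t_i}$.
This proves Eq.~(\ref{lower}).

{\it The polynomials $G_n$.} Suppose that
$\|H_j\|+e_j=O(\ell_j^{-\alpha})$, where $\alpha\le\lambda_N$ is a
nonnegative multiple of $1/2$. This always holds for $\alpha=0$. The second
inequality of Eq.~(\ref{rec}) then gives $e_j=O(\ell_j^{-\alpha}/j)$. Let
$A_j$ be the component of $H_j$ along $J_k$. Since
$1-\lambda_k\delta_j=(\ell_j/\ell_{j+1})^{\lambda_k}+O(j^{-2})$, the first
inequality gives
\[
|\ell_{j+1}^{\lambda_k}A_{j+1}-\ell_j^{\lambda_k}A_j|
\le C\ell_j^{\lambda_k-\alpha}/j^2 .
\]
If $\lambda_k\ge\alpha+1/2$, we sum from the beginning and use
$\sum_j\ell_j^{1/2}/j^2<\infty$ to get $A_j=O(\ell_j^{-\alpha-1/2})$. If
$\lambda_k\le\alpha$, then $\ell_j^{\lambda_k}A_j$ has a limit
$\Gamma_k(G)$, and summing the tail gives
$A_j=\Gamma_k\ell_j^{-\lambda_k}+O(\ell_j^{-\alpha}/j)$. Our hypothesis
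forces $\Gamma_k=0$ when $\lambda_k<\alpha$. As $1/j=O(\ell_j^{-1/2})$, the
exponent $\alpha$ improves to $\alpha+1/2$, unless $\alpha=\lambda_k$ for
some $k$ and $\Gamma_k(G)\ne0$.

The space $\mathcal P_n$ has dimension $n-1$. Imposing in turn the $n-2$
linear conditions $\Gamma_2=\dots=\Gamma_{n-1}=0$ leaves some $G\ne0$ with
\[
\|H_j-\Gamma_n\ell_j^{-\lambda_n}J_n\|+e_j=O(\ell_j^{-\lambda_n-1/2}).
\]
Take $G$ monic, of degree $k$. The coefficient of $u^k$ in $H_j$ is
$q_k(t_j)$, so Eq.~(\ref{lower}) forces $k=n$ and $\Gamma_n>0$. We set
$G_n=G$ and $c_n=\Gamma_n$. By Eq.~(\ref{unif}), uniformly in $\phi$,
\begin{equation}
S_{t_j}G_n(\phi)=\frac{c_n}{\ell_j^{\lambda_n}}
\Big[J_n\big((p_{t_j}*\phi)_0\big)+O(\ell_j^{-1/2})\Big].
\label{key}
\end{equation}

Because $\sup_\phi|S_tG_n|$ is nonincreasing, it is
$O((\ln t)^{-\lambda_n})$ for all large $t$. By Eq.~(\ref{lower}), no
nonzero element of $\mathcal P_{n-1}$ decays so fast. Hence $G_n$ is
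unique, is independent of $N$, and has parity $(-1)^n$. Reading off
coefficients for a uniform field gives
\begin{equation}
c_n=\lim_{t\to\infty}(\ln t)^{\lambda_n}q_n(t),\quad
1+\kappa=\lim_{t\to\infty}\frac{q_{5,3}(t)}{q_3(t)},
\label{const}
\end{equation}
where $q_{5,3}$ is the probability that exactly three of five walkers
survive.

{\it Proof of Theorem 1.} Equation (\ref{sde}) has a unique strong
solution, and the uniqueness argument also shows that solutions driven by
the same noise stay ordered \cite{SS}. For later use we include the process
{\it confined} to a rectangle $\Lambda$, which obeys Eq.~(\ref{sde}) in
$\Lambda$ and is held at $-1$ outside. It stays below the true process. Let
$\Lambda'$ be the set of sites at distance at least $\sqrt T$ from the
complement of $\Lambda$. The true process corresponds to
$\Lambda=\Lambda'=\mathbb Z^2$.

Let $\tau$ be the largest $t_j$ not exceeding $T\ell^{-2K}$, so that
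$\tau\ge T\ell^{-4K}$. Put $v(t)=p_\tau*\phi(t)$ and
$\epsilon=\|F\|\le C\ell^{\lambda_N}/T$. As in Ref.~\cite{CP}, we compare
with the voter dynamics over short intervals.

On a monomial of degree at most $N$ supported in $\Lambda$, the generator
differs from that of the voter dynamics by at most $N\epsilon$. On the
other monomials of such degree it differs by at most $C$. A walker starting
in $\Lambda'$ leaves $\Lambda$ within a time $\tau$ with probability at
most $C\exp(-\sqrt{T/\tau}/C)$, which is smaller than any power of $1/T$.
Apply It\^o's formula to $S_{\tau-\nu}G(\phi(t+\nu))$, $0\le\nu\le\tau$,
with the origin moved to $x\in\Lambda'$. It shows that
$\mathbb E_tG(\phi_x(t+\tau))$ differs from its voter value by at most
$C\|G\|\ell^{-\lambda_N-4}$, where $\mathbb E_t$ is the mean given the past
up to time $t$. Taking $G=F$ and $G=G_2$, and using Eq.~(\ref{key}), we
obtain
\begin{equation}
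\begin{split}
\mathbb E_tF(\phi_x(t+\tau))&=[f(v_x(t))+o(1)]/T,\\
\mathbb E_t[1-\phi_x^2(t+\tau)]&=c_2[1-v_x^2(t)+o(1)]/\ell ,
\end{split}
\label{local}
\end{equation}
with errors that are uniformly small.

Let $\tilde p_t(x,y)$ be the kernel of a walker killed outside $\Lambda'$,
and let $\chi_x(t)=1-\sum_y\tilde p_t(x,y)$. Fix $s_1>0$ and take
$\sqrt{\tau T}\le t\le s_1T$. It\^o's formula for
$\sum_y\tilde p_{t+\tau-\nu}(x,y)\phi_y(\nu)$ gives
\begin{align*}
v_x(t)={}&(p_t*v(0))_x+\mathcal M+O(\chi_x(t+\tau))\\
&+\int_0^t\sum_y\tilde p_{t+\tau-\nu}(x,y)F(\phi_y(\nu))\,d\nu .
\end{align*}
The $\chi$ term covers the boundary flux and the difference between
$\tilde p$ and $p$. The noise term $\mathcal M$ has variance
\[
\sigma^2\int_0^t\sum_y\tilde p_{t+\tau-\nu}(x,y)^2
\langle1-\phi_y^2(\nu)\rangle\,d\nu .
\]
By Eqs.~(\ref{heat}) and (\ref{local}), this is at most
$C\tau/t+C\ell^{-1}\ln(1+t/\tau)=O(\ell^{-1}\ln\ell)$.

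In the force integral, the range $\nu<\tau$ contributes at most
$\epsilon\tau\to0$. For $\nu\ge\tau$ we replace $F(\phi_y(\nu))$ by
$\mathbb E_{\nu-\tau}F(\phi_y(\nu))$. The resulting change in the integrand
is centered, bounded by $2\epsilon$, and uncorrelated at times more than
$\tau$ apart. Its integral therefore has mean square at most
$8\epsilon^2t\tau=O(\ell^{-4})$. Inserting Eq.~(\ref{local}), shifting
$\nu$ by $\tau$, and replacing $\tilde p$ by $p$, we arrive at
\[
v(t)=p_t*v(0)+\frac1T\int_0^tp_{t-\nu}*f(v(\nu))\,d\nu ,
\]
up to $O(\chi(t+\tau))$ and a term whose mean modulus tends to zero
uniformly.

Let $u^T$ solve this integral equation without the errors. It takes values
in $[-1,1]$, where $f$ is Lipschitz. Subtract the two equations and
iterate. The times $\nu<\sqrt{\tau T}$ contribute $o(1)$, and the Markov
property gives $p_{t-\nu}*\chi(\nu+\tau)\le\chi(t+\tau)$. We obtain
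\begin{equation}
|v_x(t)-u_x^T(t)|\le C\chi_x(t+\tau)+\zeta_x(t),
\label{hydro}
\end{equation}
where $C$ depends only on $f$ and $s_1$. Here $\zeta\ge0$, and
$\langle\zeta_x(t)\rangle\to0$ uniformly in $x$, $t$, $\Lambda$, and the
initial field.

If the rescaled initial fields converge weakly, the local central limit
theorem and the same iteration show that $u^T$ converges to the solution of
Eq.~(\ref{pde}), locally uniformly for $s>0$. The averages of $\phi$ and
$v$ over $\sqrt TB$ differ by $O(\sqrt{\tau/T})$. Taking
$\Lambda=\mathbb Z^2$, for which $\chi=0$, proves Theorem 1.

{\it Proof of Theorem 2.} We pass to infinite times by a block
construction, following the strategy of Refs.~\cite{DN,CDP}. It suffices to
show that, for $\theta<m_-$ arbitrarily close to $m_-$,
\begin{equation}
\lim_{T\to\infty}\limsup_{t\to\infty}{\rm Prob}[v_0(t)<\theta]=0 .
\label{goal}
\end{equation}
Indeed, reversing $\phi$ preserves the form (\ref{scal}) and gives the
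corresponding bound at $m_+$. The theorem then follows from
$\langle\phi_x\rangle=\langle v_x\rangle$ and Eq.~(\ref{local}).

We may assume $m_->-1$. Since $U$ is a nonconstant polynomial, any $\theta$
close enough to $m_-$ satisfies $f>0$ on $[\theta,m_-)$ and $U>U(\theta)$
on $[-1,\theta)$. We first show, as in Ref.~\cite{AW}, that a large droplet
of height $\theta$ spreads under Eq.~(\ref{pde}). Consider
\[
D\psi''+c\psi'+f(\psi)=0,\quad\psi(0)=\theta,\quad\psi'(0)=0 .
\]
For $c=0$ we have $D\psi'^2/2=U(\psi)-U(\theta)$, so $\psi$ decreases and
crosses $-1$ with nonzero slope. This persists for small $c>0$. Let $r_0$
be the crossing point, and continue $\psi$ by constants outside $[0,r_0]$.
Then $\psi(|r|-2D/c-cs/2)$ is a subsolution of Eq.~(\ref{pde}), because
$f(\theta)>0$ and, where the profile varies, its residual is
$(c/2-D/|r|)\psi'\le0$.

Put $R=r_0+2D/c$. If $u_0\ge\theta$ on $[-R,R]^2$, then $u\ge\theta$ on an
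expanding disc. Comparison with the uniform solution started from $\theta$
gives $\liminf_{s\to\infty}u\ge m_-$, locally uniformly in space and
uniformly over such $u_0$.

Fix $\theta'\in(\theta,m_-)$ and divide $[-R,R]^2$ into equal square cells.
For $s_0$ large and the cells small enough, we have
\begin{equation}
u\ge\theta'\quad\text{on }[-3R,3R]^2\times[s_0,2s_0]
\label{spread}
\end{equation}
whenever all cell averages of $u_0$ are at least $\theta$. Indeed, as the
cells shrink, any weak limit of such data is at least $\theta$ on the
square, and solutions converge locally uniformly for $s>0$ when their data
converge weakly.

Now tile the lattice with the blocks $Q_k=\sqrt T(2Rk+[-R,R)^2)$,
$k\in\mathbb Z^2$. Call a block {\it good} if the average of $\phi$ over
each of its cells is at least $\theta$. If $Q_k$ is good, run for a time
$s_0T$ the process confined to the blocks $Q_{k'}$ with
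$|k'-k|_\infty\le L$. Call $k$ {\it open} if this process makes $Q_k$ and
its eight neighbors good. They are then good for the true process too.

Choose $L$, independently of $T$, so that the $\chi$ term in
Eq.~(\ref{hydro}) is below $(\theta'-\theta)/2$ on these nine blocks.
Equations (\ref{hydro}) and (\ref{spread}) and Markov's inequality show
that $k$ is open with probability $1-o(1)$. This is uniform over good
initial fields, by weak compactness. Blocks that are not good are declared
open by convention.

Repeat this construction at the times $1+ns_0T$. Given the past, the open
events at one step have a fixed range of dependence $2L$. A family with
fixed range whose probabilities tend to one dominates an independent family
whose probability also tends to one \cite{LSS}. The set of good blocks
therefore dominates an independent oriented percolation process, started
from the blocks that are good at time $1$. Its occupation probability tends
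to one as $T\to\infty$.

These initial blocks have positive density. The process confined to a
single block is a finite-dimensional diffusion, nondegenerate in the open
cube and started inside it. With positive probability, all its coordinates
exceed $\theta$ at time $1$, and these events are independent for different
blocks.

Follow the percolation cluster of the origin backward from step $n$. It
survives with a probability that tends to one with the occupation
probability, and on survival its cross section tends to infinity with $n$
\cite{Durrett}. It then meets an initially good block with probability
tending to one. Hence $Q_0$ is good at step $n$ with probability $1-o(1)$,
when first $n\to\infty$ and then $T\to\infty$. Every large time $t$ lies
between $s_0T$ and $2s_0T$ after some step. One more use of
Eqs.~(\ref{hydro}) and (\ref{spread}) gives Eq.~(\ref{goal}), which
completes the proof.

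Let us finally summarize these findings and their limits. The
two-dimensional voter point has infinitely many relevant directions $G_n$,
whose couplings grow as $t/(\ln t)^{\lambda_n}$. Tuning $a$ removes $G_3$
but leaves $G_5$, and the sign of $b$ then selects a split or a
discontinuous transition. In the scaling limit, the Langevin equation thus
has $b^*=0$ and the topology that Rodrigues {\it et al.} \cite{RCTO} found
for their lattice models. The exponent $7$ and the ratios $-9:12:2$ in
Eqs.~(\ref{lines}) and (\ref{line1}) do not depend on $D$ or $\sigma$.

The same analysis shows how a GV line can be mimicked. The intermediate
phase has vanishing opening angle. Moreover, starting from $\phi=0$, the
activity equals $q_2(t)+O(\epsilon t)$. It therefore follows the voter law
$c_2/\ln t$ throughout the window (\ref{window}), up to times that differ
from $T$ only by powers of $\ln T$. A logarithmic decay over such times is
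not evidence of criticality.

Our statements are asymptotic. They locate the transitions up to $o(w)$,
and they do not cover the finite couplings simulated in
Refs.~\cite{ACDM,AP}. In Eq.~(\ref{order}) the scaled field is removed
after $b\to0$. We have not proved long-range order at $h=0$ and fixed $b$,
a strict jump at fixed $b<0$, or exact absorption where $M=1$. Nor do the
theorems resolve the critical regions. We expect the residual noise, whose
variance is of order $1/\ln T$, to produce Ising and DP exponents there.
Its smallness makes Eq.~(\ref{pde}) a natural starting point for a
weak-noise study of these questions.

\end{document}
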